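\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{obs}[subsection]{Observation}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\parskip 6pt
\parindent 0pt

\title{Hyperquadrics are characterized by the absence of skew branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no hyperquadric in $\R^{n+2}$, degenerate or not, contains a skew brane, and for $n\ge2$ we prove the converse: a connected $C^2$ hypersurface with a non-degenerate point, of any signature, either lies on a hyperquadric or contains an embedded skew $S^1\times S^{n-1}$. In particular, the only closed hypersurfaces without skew branes are ellipsoids. For $n=1$ the converse fails. The negatively curved surface $z=e^x-y^2$ has no skew loops, which answers a question of Ghomi and Solomon.
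\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A \emph{skew brane} is a $C^1$ immersion of a closed $n$-manifold into $\R^{n+2}$ whose tangent planes at distinct points are never parallel. When the manifold is a circle, one speaks of a \emph{skew loop}. By a \emph{hyperquadric} we mean the zero set of any non-zero polynomial of degree at most two. Call a point of a hypersurface \emph{non-degenerate} if the second fundamental form is non-degenerate there. Our main result reads as follows.

\begin{thm}\label{thm:main}
{\rm(a)} For $n\ge1$, no hyperquadric in $\R^{n+2}$ contains a skew brane.

{\rm(b)} Let $n\ge2$, and let $\Sigma$ be a connected $C^2$ immersed hypersurface in $\R^{n+2}$ with at least one non-degenerate point. If $\Sigma$ does not lie on a hyperquadric, then it contains a $C^2$ embedded skew brane diffeomorphic to $S^1\times S^{n-1}$.
\end{thm}

\begin{cor}\label{cor:closed}
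For $n\ge2$, a closed connected $C^2$ immersed hypersurface in $\R^{n+2}$ contains no skew brane if and only if it is an ellipsoid.
\end{cor}

The non-degenerate point in (b) cannot be dispensed with. On any graph $x_{n+2}=\phi(x_1)$, a closed $n$-manifold has parallel tangent planes where $x_1$ is largest and smallest. The hypothesis $n\ge2$ is needed too:

\begin{thm}\label{thm:loops}
Let $u$ be a smooth function on a convex open set $D\subset\R^2$, with injective gradient and $\det D^2u<0$. Suppose that at each point, $D^2u(v,v)$ and $D^3u(v,v,v)$ have no common zero $v\ne0$. Then the graph of $u$ contains no skew loop. In particular, the complete, negatively curved, non-quadric surface $z=e^x-y^2$ contains none.
\end{thm}

Part (a) extends the theorem of Sha and Solomon \cite{ss}, which says that \emph{no skew brane lies on a level set of a non-degenerate quadratic form}. We prove (a) by a short reduction to that theorem. The new cases are the paraboloids and the cylinders over quadrics. Earlier non-existence results are due to Segre \cite{se} for loops, and to White \cite{w} and Tabachnikov \cite{t} for generic branes; the latter also considers paraboloids.

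Most of our work goes into (b). For $n=1$, Ghomi and Solomon \cite{gs} found skew loops on every connected non-quadric $C^2$ surface with a point of positive curvature, and so obtained Corollary \ref{cor:closed} in $\R^3$. In higher dimensions, Tabachnikov and Tyurina \cite{tt} constructed particular skew spheres of odd dimension, and a skew $2$-torus. We know of no earlier converse to (a) for $n\ge2$, and of no earlier skew brane of even dimension $n\ge4$. Part (b) confirms the expectation in \cite{ss} that skew branes abound in odd dimensions, and shows that they do so in even ones as well. For even $n$ one cannot replace $S^1\times S^{n-1}$ by $S^n$, since by a theorem of Lai an oriented embedded skew brane has Euler characteristic zero \cite[Theorem 1]{tt}.

Ghomi and Solomon asked whether their theorem persists with a point of negative curvature in place of positive \cite[Appendix B]{gs}. Theorem \ref{thm:loops} shows that it does not. Solomon \cite{so} had proved that it does for negatively curved surfaces that cross a plane transversally along an oval. He also announced \cite{so2} that near a point of negative curvature, small ellipses that are not too eccentric cannot be perturbed into skew loops.

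To prove (b) we start from a hypersurface of revolution, lifted to a paraboloid, whose pairs of parallel tangent planes form finitely many circles. The idea of perturbing such circles away occurs in \cite{gs} and \cite{tt}. What is new is that this can be done inside an arbitrary prescribed non-quadric hypersurface (Lemmas \ref{lem:rigid} and \ref{lem:curves}). The proof of Lemma \ref{lem:curves} borrows the variation of an endpoint map from sub-riemannian geometry; see \cite{mo}.

We begin with two simple observations. Let $u$ be a $C^2$ function on an open set $D\subset\R^{n+1}$, with $x\mapsto du_x$ injective. For $x,y\in D$ define the covector
\[
p_{xy}:=du_x-du_y\ ,
\]
and let $\omega$ be the $C^1$ one-form on $D\times D$ given by $\omega_{(x,y)}(X,Y):=p_{xy}(X-Y)$. The \emph{lift} of a hypersurface $M\subset D$ is its image under $x\mapsto(x,u(x))$.

\begin{obs}\label{obs:key}
The lift of $M$ has parallel tangent planes over distinct points $x,y\in M$ if and only if $p_{xy}$ annihilates both $T_xM$ and $T_yM$, that is, if and only if the pullback of $\omega$ to $M\times M$ vanishes at $(x,y)$.
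\end{obs}

\begin{proof}
The two planes are the graphs of $du_x|T_xM$ and $du_y|T_yM$. They agree exactly when $T_xM=T_yM\subset\ker p_{xy}$. Since $p_{xy}\ne0$, its kernel is itself a hyperplane.
\end{proof}

\begin{obs}\label{obs:unique}
Suppose a hyperquadric $\Q$ contains a $C^2$ hypersurface all of whose points are non-degenerate. Then $\Q$ is smooth, all its points are non-degenerate, and no other hyperquadric contains that hypersurface.
\end{obs}

\begin{proof}
Homogenize the defining polynomial $h$ to a quadratic form $\hat h$. The points where $h$ and $dh$ both vanish lie in a proper affine subspace, so the hypersurface contains regular points of $\Q$. At any regular point $x$, the second fundamental form is a non-zero multiple of the form induced by $\hat h$ on $X^\perp/\R X$, where $X=(x,1)$. It is therefore non-degenerate exactly when $\hat h$ is. This gives the first two claims, and shows that $h$ is irreducible. Non-proportional irreducible polynomials cannot vanish on a common hypersurface.
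\end{proof}

\section{Proof of the main theorem}

Four Lemmas prepare the proof of (b). In all of them $n\ge2$. We fix a non-degenerate symmetric bilinear form $q$ on $\R^{n+1}$ with
\[
q(x,x)=x_1^2+x_2^2\pm x_3^2\pm\dots\pm x_{n+1}^2\ .
\]
Norms, distances and the balls $B(x,r)$ are euclidean. The function $u$ is $C^2$ on a ball, and $D^2u$ is uniformly so close to $q$ that it has the signature of $q$ and $du$ is injective. Let $S$ be the closed set of points having \emph{no} neighborhood over which the graph of $u$ lies on a hyperquadric.

Our first Lemma detects $S$ using only second derivatives. It rests on the theorem of Maschke, Pick and Berwald \cite[Theorem II.4.5]{ns}, which for graphs says this: \emph{if $u$ is smooth, $D^2u$ is non-degenerate, and the part of $D^3u$ which is trace-free with respect to $D^2u$ vanishes identically, then the graph lies locally on a hyperquadric.}

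\begin{lem}\label{lem:rigid}
Let $U$ and $U'$ be disjoint non-empty open sets with $U\cap S\ne\emptyset$. Then there exist $x\in U$ and $y\in U'$ such that, for a dense set of vectors $X\in\ker p_{xy}$, the linear forms $D^2u_x(X,\cdot)$ and $D^2u_y(X,\cdot)$ are independent on $\ker p_{xy}$.
\end{lem}

\begin{proof}
Let $A$ and $B$ be the restrictions of $D^2u_x$ and $D^2u_y$ to $\ker p_{xy}$. Both have rank at least $n-1\ge1$. If $A(X,\cdot)\wedge B(X,\cdot)$ vanishes on an open set, then the quotient $B(X,X)/A(X,X)$ has zero differential on an open set, so $A$ and $B$ are proportional. Hence, if the Lemma fails,
\begin{equation}\label{eq:prop}
D^2u_x\text{ and }D^2u_y\text{ are proportional on }\ker p_{xy}\quad\text{for all }x\in U,\ y\in U'.
\end{equation}
We show that this implies $U\cap S=\emptyset$.

\emph{First, $u$ is smooth on $U$.} Fix $x_0\in U$ and put $G=D^2u_{x_0}$. The kernels of the $p_{x_0y}$, $y\in U'$, form an open set of hyperplanes. If a symmetric form $G'$ is a multiple of $G$ on each of them, then
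\[
G'(X,X)\,G(Y,Y)=G'(Y,Y)\,G(X,X)
\]
whenever $X$ and $Y$ lie together in one of them. Since $n\ge2$, such pairs $(X,Y)$ fill an open set, and so $G'\in\R G$. The conditions on $G'$ are linear, so finitely many points $y_j\in U'$ suffice to force this.

Now use $P=du_x$ as the independent variable. For each $j$, the symmetric forms that are multiples of $D^2u_{y_j}$ on $\ker(P-du_{y_j})$ make up a vector space of constant dimension depending smoothly on $P$. By (\ref{eq:prop}) the intersection of these spaces always contains $D^2u_x$, and at $x_0$ it is a line. Nearby it is therefore a smoothly varying line. The $C^1$ map $P\mapsto x$ has derivative $(D^2u_x)^{-1}$, so
\[
dx_i=\lambda\,\theta_i\qquad(i=1,\dots,n+1)
\]
with $\lambda$ continuous and $\{\theta_i\}$ a smooth coframe. In the sense of distributions, $d\lambda\wedge\theta_i=-\lambda\,d\theta_i$ for every $i$. These equations express $d\lambda$ as $\lambda$ times a smooth one-form. Thus $\lambda$ is $C^1$, and by induction smooth. It follows that $u$ is smooth near $x_0$.

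\emph{Next, the trace-free part $C$ of $D^3u$ vanishes on $U$.} Fix $x\in U$ and put $G=D^2u_x$. Given $y\in U'$, define a curve by $du_{x(\tau)}=du_x+\tau p_{xy}$. Its initial velocity $v$ satisfies $G(v,\cdot)=p_{xy}$, and the hyperplane $\ker p_{x(\tau)y}$ is constantly equal to the $G$-orthogonal complement $v^\perp$. Differentiating (\ref{eq:prop}) shows that $D^3u_x(v,\cdot,\cdot)$ is a multiple of $G$ on $v^\perp$. The same then holds for $C(v,\cdot,\cdot)$, since $C$ differs from $D^3u_x$ by the symmetric product of $G$ with a covector. We have this for an open set of vectors $v$, and hence, the condition being algebraic, for all non-null $v$.

Let $v,w$ be an orthonormal basis for a plane on which $G$ is positive definite. Since $C(v,\cdot,\cdot)$ is trace-free, we get $C(v,w,w)=-C(v,v,v)/n$. The function $\phi(\tau)=C(v_\tau,v_\tau,v_\tau)$, where $v_\tau=v\cos\tau+w\sin\tau$, therefore satisfies
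\[
\phi''=-(3+6/n)\,\phi\ .
\]
But $\phi$ involves only the frequencies $1$ and $3$, and $3+6/n$ is neither $1$ nor $9$. So $C(v,v,v)=0$ whenever $G(v,v)>0$, and $C=0$. The Maschke--Pick--Berwald theorem now gives $U\cap S=\emptyset$.
\end{proof}

We next construct the model. Let $R_t$ be rotation through angle $t$ in the $x_1x_2$-plane; it preserves $q$. Write $e=e_1$ and $\Pi=\{x_2=0\}$. Choose a positive definite form $g$ on $\Pi$ such that the $n$ eigenvalues of $q|\Pi$ relative to $g$ are distinct, $e$ is not an eigenvector, and the ellipsoid $K=\{k\in\Pi: g(k,k)=1\}$ lies in $B(0,1)$. For $0<\rho<1/4$ put
\[
M_\rho:=\{R_\theta(e+\rho k):\theta\in\R,\ k\in K\}\approx S^1\times S^{n-1}\ .
\]
We call the orbits of $R_t$ in $M_\rho$ its \emph{parallels}. For the paraboloid $u_0(x)=\frac12q(x,x)$ we have $\omega=d\E$, where
\[
\E(x,y):=\tfrac12\,q(x-y,x-y)
\]
is the energy function used in \cite{w}, \cite{t} and \cite{ss}.

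\begin{lem}\label{lem:model}
For all small $\rho$, the hypersurface $M=M_\rho$ has the following properties.
\begin{itemize}
\item[(i)] The Gauss map of its lift to the graph of $u_0$ is an immersion.
\item[(ii)] There is a finite union of parallels $\Lambda$, with an involution $z\mapsto\bar z$ commuting with $R_t$, such that the off-diagonal critical points of $\E$ on $M\times M$ are precisely the pairs $(z,\bar z)$, $z\in\Lambda$.
\item[(iii)] At each of these, the kernel of the hessian of $\E$ is the tangent line to the circle $t\mapsto(R_tz,R_t\bar z)$.
\end{itemize}
\end{lem}

\begin{proof}
If the derivative of the Gauss map kills $X\in T_xM$, then $X$ lies in the kernels of both $q|T_xM$ and the second fundamental form of $M$. The latter condition makes $X$ tangent to a parallel, since $K$ is strictly convex. There $q$ is positive, so $X=0$. This proves (i).

Write $x=R_\theta v$ and $y=R_\phi w$, with $v=e+\rho k$ and $w=e+\rho l$. Then
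\[
\E=\tfrac12\rho^2q(k-l,k-l)+v_1w_1\big(1-\cos(\theta-\phi)\big)\ .
\]
At a critical point $\theta-\phi$ is $0$ or $\pi$. The hessian there is the direct sum of a non-zero multiple of $(d\theta-d\phi)^2$ and the hessian in $(k,l)\in K\times K$.

Suppose $\theta=\phi$ and $k\ne l$. Criticality means that $q(k-l,\cdot)$ annihilates $T_kK$ and $T_lK$. Equivalently, $l=-k$ and $k$ is an eigenvector, say with eigenvalue $\lambda$. By Lagrange multipliers, the hessian of $\frac12q(k-l,k-l)$ takes $(X,Y)\in T_kK\times T_kK$ to
\[
(q-\lambda g)(X-Y,X-Y)-\lambda\,g(X+Y,X+Y)\ .
\]
This is non-degenerate because $\lambda$ is simple and non-zero.

Suppose $\theta-\phi=\pi$. Then $\E=2+2\rho(k_1+l_1)+O(\rho^2)$ in $C^2(K\times K)$. Let $k^*$ maximize $k_1$ on $K$. For small $\rho$ there are exactly four critical points, all non-degenerate, one near each of $(\pm k^*,\pm k^*)$. Criticality means that the chord $v-R_\pi w$ is $q$-orthogonal to $T_kK$ and to $R_\pi T_lK$. Since $T_{\pm k^*}K=\Pi\cap\{x_1=0\}$, two of the four are exactly $(k^*,k^*)$ and $(-k^*,-k^*)$. By symmetry the others are $(k',l')$ and $(l',k')$, with $k'$ near $k^*$ and $l'$ near $-k^*$.

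Now $g(k^*,\cdot)$ is a multiple of $q(e,\cdot)$, and $e$ is not an eigenvector. So $k^*$ is neither a multiple of $e$ nor an eigenvector. If $k'=k^*$ or $l'=-k^*$, the corresponding chord would be a multiple of $e$, and this would force both equalities. The chord would then be $2e+2\rho(k^*-k_1^*e)$, which is not a multiple of $e$. Thus for small $\rho$, the points $\pm k^*,k',l'$ and the $2n$ eigenvectors in $K$ are all distinct. Let $\Lambda$ consist of the corresponding $2n+4$ parallels. Each of its points has exactly one critical partner, and (ii) and (iii) follow.
\end{proof}

Fix such an $M$. For $z\in\Lambda$, let $\nu(z)$ be the euclidean normal to $M$ scaled so that $q(z-\bar z,\nu(z))=1$. Note that $\nu(\bar z)=-\nu(z)$. Given $u$ on $B(0,2)$ and a map $\xi:\Lambda\to B(0,2)$, set
\[
\sigma_\xi(z):=p_{\xi(z)\xi(\bar z)}\big(\xi'(z)\big)\ ,\qquad\text{where}\quad\xi'(z):=\frac{d}{dt}\Big|_{t=0}\xi(R_tz)\ .
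\]
This vanishes when $u=u_0$ and $\xi$ is the inclusion. The next Lemma reduces our task to giving it a sign.

\begin{lem}\label{lem:brane}
There is an $\eta>0$ with the following property. Suppose that $\|D^2u-q\|<\eta$ on $B(0,2)$, that $\xi$ lies within $\eta$ of the inclusion in $C^2$, and that
\begin{equation}\label{eq:sign}
\sigma_\xi(z)\,\sigma_\xi(\bar z)>0\qquad\text{for all }z\in\Lambda\ .
\end{equation}
Then the graph of $u$ contains a $C^2$ embedded skew $S^1\times S^{n-1}$.
\end{lem}

\begin{proof}
Near each parallel in $\Lambda$, use coordinates $(\theta,w)\in S^1\times\R^{n-1}$ on $M$, where $\theta$ is the rotation angle, $w$ is a chart on $K$, and the parallel is $z(\theta)=(\theta,0)$. Along it, put $p=p_{\xi(z)\xi(\bar z)}$ and $m_i(\theta)=-p(\partial_{w_i})/p(\nu)$. As $\eta\to0$, the $m_i$ tend to zero in $C^1$. Take a fixed cutoff function $\chi(w)$, equal to $1$ near $0$. Define $F:M\to\R^{n+1}$ by adding to the inclusion, near each such parallel, the term
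\[
\chi(w)\Big(\xi(z(\theta))-z(\theta)+\nu(z(\theta))\sum_i\int_\theta^{\theta+w_i}m_i(\tau)\,d\tau\Big)\ .
\]
Then $F$ is $C^2$, and it tends to the inclusion in $C^2$ as $\eta\to0$. In particular it is an embedding. Along $\Lambda$ we have $F=\xi$ and $p(\partial F/\partial w_i)=0$.

The one-form $\Omega=(F\times F)^*\omega$ tends to $d\E$ in $C^1$. At $(z,\bar z)$ it annihilates the $w$-directions of both factors, and takes the values $\sigma_\xi(z)$ and $\sigma_\xi(\bar z)$ on the two fields $\partial_\theta$. The sum $T$ of those fields is tangent to the critical circle, and (\ref{eq:sign}) gives
\begin{equation}\label{eq:cone}
0<|\Omega|\le C\,|\Omega(T)|\qquad\text{at every }(z,\bar z)\ ,
\end{equation}
with $C$ depending only on $M$.

Suppose that along a sequence with $\eta\to0$, the lift of $F$ has parallel tangent planes at an off-diagonal point $\zeta\in M\times M$. Subtracting affine functions from $u$, which does not affect parallelism, we may assume $u\to u_0$ in $C^2$. The Gauss maps of the lifts then converge in $C^1$ to an immersion, by Lemma \ref{lem:model}(i). So they are eventually injective on all balls of some fixed radius, and $\zeta$ stays away from the diagonal. Since $\Omega(\zeta)=0$ by Observation \ref{obs:key}, a subsequence converges to a critical pair $(z,\bar z)$.

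Choose coordinates $(t,v)$ near that pair in which the critical circle is $v=0$ and $T=\partial_t$. Let $H$ be the hessian of $\E$ at the pair, and write $\zeta=(t,v)$. Then
\[
\Omega(t,0)=\Omega(t,0)-\Omega(t,v)=-H(v,\cdot)+o(|v|)\ .
\]
By Lemma \ref{lem:model}(iii), $H(v,T)=0$, while $|H(v,\cdot)|\ge c|v|$ with $c>0$. Hence $|\Omega(T)|=o(|\Omega|)$ at $(t,0)$, contradicting (\ref{eq:cone}).
\end{proof}

\begin{lem}\label{lem:curves}
For each small $\rho$ there is a $\delta=\delta(\rho)\in(0,\rho)$ with the following property. If $\|D^2u-q\|<\delta$ on $B(0,2)$, and every parallel in $\Lambda$ has distance less than $\delta$ from $S$, then the graph of $u$ contains a $C^2$ embedded skew $S^1\times S^{n-1}$.
\end{lem}

\begin{proof}
We construct the map $\xi$ required by Lemma \ref{lem:brane}. We can treat each parallel, together with its image under the involution, separately from the rest. On their union we shall make $\sigma_\xi$ a non-zero constant. Below, ``close'' refers to errors that tend to zero with $\delta$.

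After rotating coordinates by some $R_t$, we may assume that our parallel has a point $x_0\in\Pi$ with $B(x_0,\delta)\cap S\ne\emptyset$. Put $y_0=\bar x_0\in\Pi$. Let $\ell=\pi$ if $y_0=R_\pi x_0$, and $\ell=2\pi$ otherwise. In either case, $R_tx_0$ and $R_ty_0$ together cover the union once as $t$ runs over $[0,\ell)$.

Lemma \ref{lem:rigid} supplies $x^*\in B(x_0,\delta)$, $y^*\in B(y_0,\delta)$, and a vector $X\in\ker p_{x^*y^*}$ close to the initial velocity of $R_tx_0$, such that
\begin{equation}\label{eq:indep}
Y\mapsto\big(D^2u_{y^*}(X,Y),\,D^2u_{x^*}(X,Y)\big)\quad\text{maps }\ker p_{x^*y^*}\text{ onto }\R^2\ .
\end{equation}
Choose a smooth map $\xi_0$, $C^2$-close to the inclusion, with $\xi_0(x_0)=x^*$, $\xi_0(y_0)=y^*$ and $\xi_0'(x_0)=X$.

\emph{Step 1: An endpoint map.} Put $N(t)=\nu(R_tx_0)$. Given a small number $s$, and a small smooth map $w=(w_1,w_2)$ into $\R^{n+1}\times\R^{n+1}$ with compact support in $(0,\ell)$, consider curves
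\[
x(t)=\xi_0(R_tx_0)+w_1+aN\ ,\qquad y(t)=\xi_0(R_ty_0)+w_2-bN\ ,
\]
where the functions $a,b$ satisfy $a(0)=b(0)=0$ and
\begin{equation}\label{eq:ode}
p_{xy}(x')=s\ ,\qquad p_{yx}(y')=s\ .
\end{equation}
Since $p_{xy}(N)$ is near $1$, we can solve (\ref{eq:ode}) for $(a',b')$. The result is an ODE with $C^1$ right-hand side. For the model data ($u=u_0$ and $\xi_0$ the inclusion) with $s=0$ and $w=0$, its solution is $a=b=0$. For nearby data it therefore has a $C^2$ solution on $[0,\ell]$, which depends continuously in $C^2$ on $s$ and on $u,\xi_0,w\in C^2$. Define
\[
\Psi(s,w):=\big(a(\ell),b(\ell)\big)\ .
\]
This map is $C^1$ when $w$ ranges over a finite-dimensional space.

If $\Psi(s,w)=0$, then $\xi(R_tx_0)=x(t)$ and $\xi(R_ty_0)=y(t)$ define a continuous map $\xi$, with $\sigma_\xi=s$ away from $x_0$ and $y_0$. Near those two points $\xi=\xi_0+\phi\,\nu$ for a continuous function $\phi$. The pair $(\phi(R_tx_0),\phi(R_ty_0))$ solves the ODE above, with $w=0$, on both sides of $t=0$. So $\xi$ is $C^2$ there too. It thus suffices to find a zero of $\Psi$ close to $(0,0)$ with $s\ne0$.

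\emph{Step 2: A zero of $\Psi$.} Fix a smooth function $\chi$ with compact support in $(0,\ell)$ and integral $1$, and take $w=(\mu\chi R_te_2,\,0)$. Let $r\ne0$ be the first coordinate of $y_0$. For the model data,
\[
x=R_t\big(x_0+aN(0)+\mu\chi e_2\big)\ ,\qquad y=R_t\big(y_0-bN(0)\big)\ .
\]
The vectors $x_0$, $y_0$ and $N(0)$ lie in $\Pi$, which is $q$-orthogonal to $e_2$. To first order in $(a,b,\mu)$, therefore, (\ref{eq:ode}) reads
\[
a'+r\mu\chi=s\ ,\qquad b'-r\mu\chi=s\ .
\]
So the model endpoint map has the invertible derivative $(s,\mu)\mapsto(\ell s-r\mu,\ \ell s+r\mu)$ at the origin. Our $\Psi$ is uniformly close to that map near the origin, and by degree theory it has a zero $(s,\mu)$ close to $(0,0)$. If $s\ne0$, we are done.

\emph{Step 3: Moving off $s=0$.} Suppose the zero just found has $s=0$. Then $x'(0)=X+a'(0)N(0)$ lies in $\ker p_{x^*y^*}$, so $x'(0)=X$. We claim that the derivative of $\Psi$ with respect to $w$ is onto at this zero. The implicit function theorem will then give zeros arbitrarily nearby with $s\ne0$.

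A variation of $w$ induces variations $Z_1,Z_2$ of $x,y$. Abbreviate $p=p_{x(t)y(t)}$. Linearizing (\ref{eq:ode}) gives
\[
p(Z_1')=D^2u_y(Z_2,x')-D^2u_x(Z_1,x')\ ,\quad
p(Z_2')=D^2u_y(Z_2,y')-D^2u_x(Z_1,y')\ .
\]
Since $p'=D^2u_x(x',\cdot)-D^2u_y(y',\cdot)$, the functions $\zeta_i=p(Z_i)$ satisfy
\[
\zeta_1'=D^2u_y(x',Z_2)-D^2u_y(y',Z_1)\ ,\qquad
\zeta_2'=D^2u_x(x',Z_2)-D^2u_x(y',Z_1)\ .
\]
Vary $w$ in the direction $(0,\chi_kY)$, where $Y\in\ker p_{x^*y^*}$, and $\chi_k\ge0$ has integral $1$ and support in $(0,1/k)$. With $\hat N=N/p(N)$ and $Y_t=Y-p(Y)\hat N$, we have
\[
Z_1=\zeta_1\hat N\ ,\qquad Z_2=\zeta_2\hat N+\chi_kY_t\ .
\]
Hence $\zeta(0)=0$ and
\[
\zeta'=L(t)\,\zeta+\chi_k\,\big(D^2u_y(x',Y_t),\,D^2u_x(x',Y_t)\big)\ ,
\]
where the continuous matrix $L$ depends on neither $k$ nor $Y$. As $k\to\infty$, the vector $\zeta(\ell)$ tends to the image of the vector in (\ref{eq:indep}) under the invertible time-$\ell$ map of $\zeta'=L\zeta$. So the linear space of attainable values $\zeta(\ell)$ is all of $\R^2$. The corresponding variation of $\Psi$ is the value of $(\zeta_1,-\zeta_2)/p(N)$ at $t=\ell$, and the claim follows.
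\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Suppose $F:M\to\R^{n+2}$ is a skew brane in the zero set $\Q$ of a non-zero polynomial $h(x)=x\cdot Qx+2b\cdot x+c$, with $Q$ symmetric. Then $F(M)$ lies in no hyperplane. Otherwise any linear function that is non-constant on $F(M)$ would give parallel tangent planes at its maximum and minimum. In particular $Q\ne0$, and by polarization the function
\[
E(z,z')=\big(F(z)-F(z')\big)\cdot Q\big(F(z)-F(z')\big)
\]
does not vanish identically on $M\times M$. Choose an extremum $(z,z')$ with value $E\ne0$. Put $x=F(z)$ and $y=F(z')$.

The vectors $Qx+b$ and $Qy+b$ are normal to $F$ at $z$ and $z'$ respectively. By criticality, their difference is normal at both points, and hence so is each of them. As $F$ is skew, they must be linearly dependent. But $h(x)=h(y)=0$ gives
\[
(Qx+b)\cdot(x-y)=E/2=-(Qy+b)\cdot(x-y)\ ,
\]
so they are opposite. The midpoint of $x$ and $y$ is thus a critical point of $h$, with value $-E/4$. Move the origin there. Then $\Q$ is the smooth hypersurface $\{v:v\cdot Qv=E/4\}$, and the compact set
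\[
V:=\ker Q\cap\big(F(M)+F(M)\big)
\]
contains $0$.

Let $v=F(z_1)+F(z_2)\in V$. Then $z_1\ne z_2$, because $\Q$ misses $\ker Q$. The immersions $F$ and $v-F$ both map into $\Q$, and they meet at $F(z_1)$ with different tangent planes, hence transversally in $\Q$. This intersection persists when $v$ moves slightly in $\ker Q$. So $V$ is open in $\ker Q$, as well as compact and non-empty, which forces $\ker Q=0$. Now $\Q$ is a level set of a non-degenerate quadratic form, contrary to the theorem of Sha and Solomon \cite{ss}.

(b) Suppose $\Sigma$ contains no $C^2$ embedded skew $S^1\times S^{n-1}$. We first show that every non-degenerate point has a neighborhood lying on a hyperquadric. Since $n+1\ge3$, we can choose affine coordinates in which $\Sigma$ is, near that point, the graph of a function $u$ whose hessian at the origin is a form $q$ as above.

Consider affine maps $\phi(y)=z+\lambda Ly$, where $\lambda>0$, $L$ preserves $q$, and $\|L^{\pm1}\|\le2$. The graph of $\lambda^{-2}u\circ\phi$ is affinely equivalent to that of $u$, and its hessian differs from $q$ by at most $4\|D^2u-q\|$. Lemma \ref{lem:curves} therefore yields:
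\begin{itemize}
\item[$(*)$] If $\phi(B(0,2))$ lies in a small enough neighborhood of $0$, depending on $\rho$, then $\phi$ maps the open $\delta(\rho)$-neighborhood of some parallel of $M_\rho$ into the complement of $S$.
\end{itemize}
We use $(*)$ for just two values of $\rho$, and we take all balls below close enough to $0$ for it to apply.

Fix a small $\rho_1$ and put $\kappa=\delta(\rho_1)/4$. By $(*)$ with $\phi(y)=x+ry/2$, each ball $B(x,r)$ contains a ball of radius $2\kappa r$ that misses $S$. Call any ball of radius at least $\kappa r$ in $B(x,r)\setminus S$ a \emph{hole} of $B(x,r)$.

The vectors $\lambda Le$ cover an open cone about $e$. Fix $m$ so large that this cone contains $B(me,2)$, and then fix a small $\rho_2<\kappa/(2m+4)$. Take a hole of $B(x,r)$ and a hole of $B(x+mre,r)$, with centers $z$ and $z'$. We can write $z'-z=2\lambda Le$, and then $\lambda\le(m+2)r$. The map $\phi(y)=\frac12(z+z')+\lambda Ly$ sends $-e$ to $z$ and $e$ to $z'$. Every parallel of $M_{\rho_2}$ passes within $\rho_2$ of both $-e$ and $e$. Its image passes within $2\lambda\rho_2<\kappa r$ of both centers, and so meets both holes. By $(*)$, one of these images misses $S$. Consequently all holes of $B(x,r)$ lie in a single component $O(x,r)$ of the complement of $S$.

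If $B(x',r/2)\subset B(x,r)$, the two balls have a common hole, so $O(x',r/2)=O(x,r)$. Starting from a small ball $B(0,r_0)$ and halving repeatedly, we can converge to any of its points. Hence $O(0,r_0)$ is dense in $B(0,r_0)$. By Observation \ref{obs:unique}, the graph over the connected set $O(0,r_0)$ lies on a single hyperquadric. By continuity, so does the graph over $B(0,r_0)$.

Finally, let $\Q$ be a hyperquadric obtained in this way, and consider the non-empty open set of points of $\Sigma$ having a neighborhood that lies on $\Q$. At a limit point of this set, $\Sigma$ and $\Q$ have the same tangent plane and second fundamental form. That point is non-degenerate by Observation \ref{obs:unique}, so it has a neighborhood on some hyperquadric, which must be $\Q$ by the same Observation. Our set is thus closed as well as open, and all of $\Sigma$ lies on $\Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
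A point of the hypersurface farthest from the origin is non-degenerate. If there is no skew brane, then by (b) and Observation \ref{obs:unique} the hypersurface covers a compact component of a smooth hyperquadric, that is, an ellipsoid. The converse follows from (a).
\end{proof}

\section{Proof of the theorem on loops}

Let $u$ be as in Theorem \ref{thm:loops}, and suppose that a unit-speed $C^1$ loop $\gamma:\R/\ell\Z\to D$ has a skew lift. For this curve, or any other, define
\[
\Phi(s,t)=(A,B):=\big(p(\gamma'(s)),\,p(\gamma'(t))\big)\ ,\qquad p:=p_{\gamma(t)\gamma(s)}\ .
\]
The map $\Gamma(s,t)=(\gamma(s),\gamma(t))$ pulls $\omega$ back to $B\,dt-A\,ds$. By Observation \ref{obs:key}, the map $\Phi$ of our loop vanishes only where $\gamma(s)=\gamma(t)$. Put
\[
f:=D^2u(\gamma',\gamma')\ ,\qquad C:=D^3u(\gamma',\gamma',\gamma')\ .
\]
As $h\to0$, we have $\Phi(s,s+h)/h\to f(s)\,(1,1)$ uniformly. Suppose $f\ne0$ at both ends of an interval $I$. Then the increase in $\arg\Phi(s,s+h)$ as $s$ traverses $I$ tends, as $h\downarrow0$, to $\pi\,m(I)$ for some integer $m(I)$. This integer is additive, and it is zero if $f$ has no zero in $I$.

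We shall bound $m(I)$ using a consequence of Bendixson's index formula \cite[Chapter VII, \S9]{ha}: \emph{if an isolated zero of a smooth planar vector field has index greater than $1$, then each of its neighborhoods contains a non-constant orbit tending to it in both time directions.}

\begin{lem}\label{lem:turn}
There is a $\kappa>0$ such that, whenever $|f|\le\kappa$ on $I=[a,b]$ and $f(a)f(b)\ne0$, the function $C$ has no zero in $I$, and
\[
m(I)\le\tfrac12\,(\sgn C)\big(\sgn f(b)-\sgn f(a)\big)\ .
\]
\end{lem}

\begin{proof}
Let $H$ denote the hessian matrix of $u$, and consider the following ODE for immersed plane curves:
\begin{equation}\label{eq:tail}
\gamma''=-\frac C4\,\frac{H\gamma'}{|H\gamma'|^2}\ .
\end{equation}
Its solutions have $D^2u(\gamma',\gamma'')=-C/4$ and $f'=C/2$. Take initial data $(\gamma(s),\gamma'(s))$ from our loop. If $f(s)=0$, then $C(s)\ne0$. So the solution exists on an interval about $s$ on which $C\ne0$, and at whose ends $f$ has opposite signs. By compactness and continuous dependence, there is a $\kappa>0$ such that this remains true whenever $|f(s)|\le\kappa$.

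Replacing $u$ by $-u$ if necessary, we may assume $C>0$ on $I$. Discard the rest of the loop, and continue $\gamma|I$ at both ends by solutions of (\ref{eq:tail}). We get a $C^1$ arc, defined near an interval $J=[a',b']$ with $a'<a<b<b'$. It is smooth outside $I$, and it has $C>0$ and $f(a')<0<f(b')$.

On the two new tails, $(B-A)/(t-s)^2\to-C/4<0$ as $t-s\to0$. Near $a$ and $b$ we have $f\ne0$. So $\Phi\ne0$ still holds for small $|t-s|>0$. If a tail contains a zero of $f$, then $\Phi(s,s+h)$ passes there from the direction $(-1,-1)$ to the direction $(1,1)$ through the half-plane $B<A$. That is a positive half-turn. The left tail contains a zero exactly when $f(a)>0$, and the right one exactly when $f(b)<0$. Hence
\[
m(J)=m(I)+1-\tfrac12\big(\sgn f(b)-\sgn f(a)\big)\ ,
\]
and we must prove that $m(J)\le1$.

Let $\Delta$ be the diagonal of the $st$-plane, and $\Delta_J$ the part over $J$. Let $U$ be a thin open rectangle about $\Delta_J$, with axis on $\Delta$. The vector field
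\[
X:=(B,A)/(t-s)
\]
extends continuously to $\Delta$ as $f\cdot(1,1)$, and has no zero in $U\setminus\Delta_J$. At $(s+h,s)$ it equals $\Phi(s,s+h)/h$, and at $(s,s+h)$ it equals the mirror image of that vector. Its index around $\Delta_J$ is therefore $m(J)$. Moreover, $\Gamma^*\omega$ annihilates $X$ and is $O(|t-s|)$, while
\begin{align*}
\Gamma^*(d\omega)&=\big(D^2u_{\gamma(t)}-D^2u_{\gamma(s)}\big)\big(\gamma'(s),\gamma'(t)\big)\,ds\wedge dt\\
&=(t-s)\big(C+o(1)\big)\,ds\wedge dt
\end{align*}
has no zero in $U\setminus\Delta$.

The map $\Gamma$ is smooth on two end portions of $U$ that contain the endpoints of $\Delta_J$. On $U\setminus\Delta$, replace it by a smooth map that is unchanged on those portions and close in the strong $C^1$ topology \cite[\S2.2]{h}. Redefine $A$, $B$ and $X$ by $\Gamma^*\omega=B\,dt-A\,ds$. For a close enough approximation, we retain the index, the bound on $\Gamma^*\omega$, and the non-vanishing of $X$ and $\Gamma^*(d\omega)$. Now $X$ is smooth on $U\setminus\Delta_J$, and tangent to $\Delta$ there.

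Suppose $m(J)>1$. Collapse $\Delta_J$ to a point by a map that is a diffeomorphism elsewhere, and multiply $X$ by a positive function decaying fast enough that it extends smoothly by zero. Bendixson's formula then gives an orbit in $U\setminus\Delta_J$ tending to $\Delta_J$ in both directions. It cannot lie on $\Delta$, so it lies in one half of $U\setminus\Delta$.

Fix a point on this orbit, and a small disc about the point which the orbit cuts in two. For small $\epsilon>0$, follow the orbit both ways from the point until it first meets the line $|t-s|=\epsilon$. Close up this arc with a segment of that line. The resulting Jordan domain contains one half of our disc, so the integral of $\Gamma^*(d\omega)$ over it stays away from zero as $\epsilon\to0$. But by Stokes' theorem it equals the integral of $\Gamma^*\omega$ over the segment, which is $O(\epsilon)$. This contradiction proves the Lemma.
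\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
For small $h>0$, let $W$ be the winding number of the loop $s\mapsto\Phi(s,s+h)$ about the origin. We first show that $W\le0$.

The null directions of $D^2u$ form two smooth line fields on the convex set $D$. These have no closed integral curves, so $f\not\equiv0$, and we may take $\kappa<\max|f|$ in Lemma \ref{lem:turn}. Finitely many components of $\{|f|<\kappa\}$ contain zeros of $f$. Apply the Lemma to their closures and add the inequalities. The left sides sum to $2W$. The right sides sum to twice the winding number of the loop $(f,-C)$. That loop factors through the map
\[
D\times S^1\to\R^2\setminus\{0\}\ ,\qquad(x,v)\mapsto\big(D^2u_x(v,v),\,-D^3u_x(v,v,v)\big)\ .
\]
Replacing $v$ by $-v$ reflects the image, so this map has degree zero on $S^1$, and is null-homotopic. Thus $W\le0$.

Next we show that $\gamma$ is simple. Its double points are transverse, since the lift is skew. They give finitely many zeros of $\Phi$ in the annulus $h\le t-s\le\ell-h$, and there are no others. Near such a zero, $\Phi=G^{\top}p$, where the invertible matrix $G$ has columns $\gamma'(s)$ and $\gamma'(t)$. The $C^1$ map $p$ has jacobian $-\det D^2u\,\det G$ at the zero. As $\det D^2u<0$, each zero has index $+1$. On the other hand, $\Phi(t,s)=-(B,A)(s,t)$, so $\Phi$ has winding number $-W$ along $t-s=\ell-h$. The number of zeros is therefore $2W\le0$, and $\gamma$ has no double points.

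We may now orient $\gamma$ to have rotation number $1$. Let $\theta(s)$ be a continuous argument of $\gamma'(s)$. Since $\gamma$ is simple and $du$ is injective, $p$ has a continuous argument $\psi(s,t)$ on the strip $0<t-s<\ell$. Near the diagonal, $p$ points almost along $H\gamma'$. Since $\det H<0$ on all of $D$, it follows that $\psi(s+\ell,t+\ell)=\psi(s,t)-2\pi$, whereas $\theta(s+\ell)=\theta(s)+2\pi$. For large $R$, consider the functions
\[
\theta(t)-\theta(s)-\pi\qquad\text{and}\qquad\theta(s)-\psi(s,t)-\pi/2
\]
on the parallelogram $|s|\le R$, $h\le t-s\le\ell-h$. The first is negative where $t-s=h$ and positive where $t-s=\ell-h$. The second is negative where $s=-R$ and positive where $s=R$. By the Poincar\'e--Miranda theorem they have a common zero. There $p$ annihilates both $\gamma'(s)$ and $\gamma'(t)$, so by Observation \ref{obs:key} the lift is not skew after all.

Finally, $u=e^x-y^2$ has the injective gradient $(e^x,-2y)$ and $\det D^2u=-2e^x<0$. The forms $e^xv_1^2-2v_2^2$ and $e^xv_1^3$ vanish together only at $v=0$, so the Theorem applies to its graph.
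\end{proof}

\end{document}
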